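\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\bb}{\mathbb}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Dob}{Dob}

\title[Nonequilibrium fluctuations in a diverging field]
{Nonequilibrium fluctuations of boundary driven exclusion processes in a diverging field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, off the coexistence line, the density fluctuations of the boundary driven weakly asymmetric exclusion process are Gaussian for every field $E_N=o(\sqrt N)$, uniformly in time and in the initial configuration. On the coexistence line the threshold is $N^{1/3}$, and we identify the non-Gaussian law which appears there.
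\end{abstract}

\maketitle

\section{Introduction}

The fluctuations of a lattice gas around its hydrodynamic evolution are expected to be Gaussian as long as the drive is weak. Consider the exclusion process on $N$ sites, with jump rates $1+E/N$ to the right and $1$ to the left, between reservoirs of densities $\alpha$ and $\beta$. Gon\c{c}alves, Landim and Milan\'es \cite{glm}, following the works \cite{dmps,dg} on the line, proved Gaussian fluctuations for a fixed field $E$. Their theorem concerns bounded macroscopic times, a $C^4$ initial profile which matches the reservoirs, and initial fluctuations with bounded fourth moments. The relative entropy method has since given results on the torus in dimension $d\le3$ \cite{jm,ls}, again for smooth profiles and without a diverging drive.

When $E$ is of order $\sqrt N$ and $\alpha,\beta$ are close to $1/2$, the fluctuations solve the nonlinear KPZ equation, by the results of Corwin and Shen \cite{cs} and Parekh \cite{p}, which extend \cite{bg}. Between the two scales, Gaussian limits are known in equilibrium, on the line \cite{gj} and on a closed segment \cite{l}. The stationary state of the open system has been computed for a fixed field \cite{delo} and analysed for a fixed asymmetry \cite{bw,sy}. We know of no nonequilibrium fluctuation theorem for the open system with $1\ll E\ll\sqrt N$.

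This article treats that whole range. One might guess that the fluctuations stay Gaussian until the KPZ scale is reached. We show that this is true, from every initial configuration and at all times, when $(\alpha,\beta)$ is off the coexistence line. On that line the guess is false: the Gaussian approximation holds if and only if $E=o(N^{1/3})$. For a fixed field we recover the theorem of \cite{glm} for measurable profiles and without moment conditions.

As in \cite{dg,glm}, we start from G\"artner's transformation \cite{g}. The estimates of \cite{glm} deteriorate exponentially with $E$. We avoid this loss by dividing the Cole-Hopf variables by their expectations, which turns the linear semigroup into a random walk. The nonlinearity is then measured by the time two copies of the walk spend together, a quantity familiar from directed polymers. We bound it through a discrete estimate of Oleinik and Li--Yau type \cite{ly}. Uniformity in time comes from a contraction in Hilbert's projective metric, an idea due to Birkhoff \cite{b}.

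\section{Notation and Results}

\subsection{The model}
Fix $\alpha,\beta\in(0,1)$ and let $0<E=E_N\le\sqrt N$. Put
\[
\eps=E/N,\quad \gamma=\log(1+\eps),\quad \kappa=\sqrt{1+\eps},\quad \Lambda=\{0,\dots,N-1\},\quad \sigma(\rho)=\rho(1-\rho).
\]
The process $\eta_t$ takes values in $\{0,1\}^{\{1,\dots,N-1\}}$. With the convention $\eta(0)=\alpha$, $\eta(N)=\beta$, a particle crosses the bond $\{j,j+1\}$, $j\in\Lambda$, to the right and to the left at the rates
\[
c^+_j=(1+\eps)\,\eta(j)[1-\eta(j+1)],\qquad c^-_j=\eta(j+1)[1-\eta(j)].
\]
A crossing of an extreme bond creates or removes a particle. This is the model of \cite{glm}, except that we do not speed it up. Macroscopic times are thus of order $N^2$.

Define the height by $h_0(j)=\sum_{k=1}^j\eta_0(k)$, $j\in\Lambda$, and let $h_t(j)$ decrease (increase) by one at each crossing of $\{j,j+1\}$ to the right (left). With $\nabla f(k)=f(k)-f(k-1)$ we have $\nabla h_t=\eta_t$. The \emph{coexistence line} is
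\[
\mc C=\{(\alpha,\beta):\ \alpha+\beta=1,\ \alpha<1/2\}.
\]

\subsection{Hydrodynamic equation}
Since the field varies with $N$, we work with a semi-discrete equation. Let $\bar h_0=h_0$, $r_t=\nabla\bar h_t$ and
\begin{equation}\label{hyd}
\partial_t\bar h_t(j)=\gamma^{-1}\big\{e^{\gamma r_t(j+1)}+e^{\gamma[1-r_t(j)]}-2-\eps\big\},\qquad j\in\Lambda,
\end{equation}
where $r_t(0)=\alpha+O(\eps)$ and $r_t(N)=\beta+O(\eps)$ are the constants defined by $e^{\gamma[1-r(0)]}=1+\eps(1-\alpha)$ and $e^{\gamma r(N)}=1+\eps\beta$. Up to $O(\eps^2)$, the right side of \eqref{hyd} is
\[
(1+\tfrac\eps2)[r(j+1)-r(j)]-\tfrac\eps2[\sigma(r(j))+\sigma(r(j+1))].
\]
Hence $r$ solves a discretization of the viscous Burgers equation
\begin{equation}\label{bur}
\partial_t\rho=\partial_x^2\rho-E\,\partial_x\sigma(\rho),\qquad \rho(t,0)=\alpha,\quad\rho(t,1)=\beta .
\end{equation}
We check in Section \ref{S9} that $0\le r_t\le1$. The linearization of \eqref{hyd} is the operator
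\[
\mc A_tf(j)=a^+_t(j)[f(j+1)-f(j)]+a^-_t(j)[f(j-1)-f(j)],
\]
where $a_t^+(j)=e^{\gamma r_t(j+1)}$ and $a_t^-(j)=e^{\gamma[1-r_t(j)]}$, and the terms pointing out of $\Lambda$ are omitted. These rates lie in $[1,1+\eps]$.

\subsection{Nonequilibrium fluctuations}
Let $\ms B_t(j)$ be independent standard Brownian motions, and let $Z$ solve the linearized equation
\[
dZ_t(j)=\mc A_tZ_t(j)\,dt+\sqrt{2\sigma(r_t(j))}\,d\ms B_t(j),\qquad Z_0=0 .
\]
The density fluctuation field and its Gaussian counterpart are
\[
Y^N_t(H)=\frac1{\sqrt N}\sum_{k=1}^{N-1}H(\tfrac kN)\{\eta_t(k)-r_t(k)\},\qquad
\mc Y^N_t(H)=\frac1{\sqrt N}\sum_{k=1}^{N-1}H(\tfrac kN)\nabla Z_t(k).
\]
Let $\|H\|_{BV}$ be the sum of the supremum norm and the total variation of $H$. Denote by $\mf D_N(n,T,a)$ the supremum of the bounded Lipschitz distance between the laws of
\[
\big(Y^N_{t_i}(H_i)/a\big)_{i\le n}\quad\text{and}\quad\big(\mc Y^N_{t_i}(H_i)/a\big)_{i\le n},
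\]
taken over all initial configurations, all $t_i\le TN^2$ and all $\|H_i\|_{BV}\le1$.

\begin{theorem}\label{T1}
Assume that $E_N=o(\sqrt N)$, and that $(\alpha,\beta)\notin\mc C$ or $E_N$ is bounded. Then, for every $n\ge1$,
\[
\lim_{N\to\infty}\mf D_N(n,\infty,1)=0 .
\]
Moreover, uniformly in $t\ge0$, in $\|H\|_{BV}\le1$ and in the initial configuration, the variance of $\mc Y^N_t(H)$ is bounded and $\bb E[Y^N_t(H)]=O(\theta\log\theta^{-1})$, where $\theta=(1+E_N)/\sqrt N$.
\end{theorem}

In particular, the field may equally be centred by its expectation.

\begin{corollary}\label{C1}
Under the same hypotheses, consider the density field in the stationary state, centred by its expectation. The distance between its finite-dimensional laws and those of the stationary limit of $\mc Y^N_t$ vanishes as $N\to\infty$.
\end{corollary}

On the coexistence line a shock can wander, and the natural size of the field at macroscopic times is $\sqrt{1+E_N}$.

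\begin{theorem}\label{T2}
Let $(\alpha,\beta)\in\mc C$ and $E_N=o(\sqrt N)$. Then $\mf D_N(n,T,\sqrt{1+E_N})\to0$ for all finite $n$ and $T$ if and only if $E_N=o(N^{1/3})$.

If $E_N^3/N\to\mf a\in(0,\infty)$ and $h_0(j)=\lfloor\alpha j\rfloor$, then for each $t>0$
\begin{equation}\label{MY}
\gamma\sum_{k=1}^{N-1}\{\eta_{tN^2}(k)-r_{tN^2}(k)\}\ \Longrightarrow\ \log\Big(\frac1t\int_0^te^{\varsigma\ms B_s}ds\Big),
\end{equation}
where $\varsigma^2=2\mf a(\beta-\alpha)\sigma(\alpha)$ and $\ms B$ is a standard Brownian motion. The limit is not Gaussian.
\end{theorem}

We refer to \cite{my} for the exponential functional in \eqref{MY}.

\begin{remark}
Theorem \ref{T1} fails for $E_N=\sqrt N$ and $\alpha=\beta=1/2$, which is the KPZ regime of \cite{cs,p}. Here is a direct check. The stationary state is Bernoulli. The top eigenvector of the matrix $\mc H$ of Section \ref{S3} converges to $\cosh q(x-1/2)$, where $q\tanh(q/2)=1/8$. Hence the limit of the stationary $Y^N(\mathbf 1_{[0,1/2]})$ has mean $\log\cosh(q/2)\neq0$. We do not claim that $\sqrt N$ is the threshold for every $(\alpha,\beta)\notin\mc C$; larger fields are not treated here.
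\end{remark}

Finally, let $E$ be fixed. Let $\mc B=\partial_x^2-E\partial_x$ on $[0,1]$, with boundary conditions $K'(0)=E\alpha K(0)$ and $K'(1)=E\beta K(1)$, and put $\ms S_t\ms h=E^{-1}\log e^{t\mc B}e^{E\ms h}$. For measurable $\rho_0:[0,1]\to[0,1]$ and $\ms h_0(x)=\int_0^x\rho_0$, the function $\rho_t=\partial_x\ms S_t\ms h_0$ solves \eqref{bur}. Denote by $\ms P_{s,t}$, with kernel $\ms p_{s,t}$, the evolution operator of $\partial_tf=f''+E(2\rho_t-1)f'$ with Neumann conditions. Let $\ms h^N_t$ interpolate the values $h_{tN^2}(j)/N$ linearly at the points $j/N$, and be constant on the last cell. Put
\[
U^N_t=\sqrt N\,(\ms h^N_t-\ms S_t\ms h_0),\qquad W^N_t=\sqrt N\,(\ms h^N_t-\ms S_t\ms h^N_0).
\]

\begin{theorem}\label{T3}
Fix $E,T>0$, and take any initial laws such that $\ms h^N_0\to\ms h_0$ uniformly in probability. Then the conditional law of $W^N$ given $\eta_0$ converges in probability, on $D([0,T],C[0,1])$, to the law of the continuous centred Gaussian process $W$ with covariance
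\[
\bb E[W_t(x)W_{t'}(x')]=2\int_0^{t\wedge t'}\!\!\int_0^1\sigma(\rho_s(y))\,\ms p_{s,t}(x,y)\,\ms p_{s,t'}(x',y)\,dy\,ds .
\]
If also $N^{-1/4}\|U^N_0\|_{L^2}\to0$ in probability, then $\sup_{t\le T}\|U^N_t-\ms P_{0,t}U^N_0-W^N_t\|_{L^1}\to0$ in probability.
\end{theorem}

This contains \cite[Theorem 2.1]{glm}. The hypotheses made there imply that $\|U^N_0\|_{L^4}$ is tight. The field considered there is $G\mapsto-\int G'U^N_t$ up to $O(N^{-1/2})$, and the backward evolution $T_{t,s}$ used there satisfies $\partial_y(T_{t,s}G)(y)=\int G'(x)\ms p_{s,t}(x,y)\,dx$.

Section \ref{S3} introduces the Cole-Hopf variables and states four estimates. From these we derive the theorems in Sections \ref{S4}--\ref{S6}. The estimates themselves are proved in Sections \ref{S7}--\ref{S9}. Throughout, $N$ is large, and $C,c>0$ do not depend on $N$, on time or on the initial configuration. We write $\|\cdot\|_p$ for norms of random variables, $|\cdot|_p$ for norms on $\ell^p$, $\osc f=\max f-\min f$, and $\mc F_t$ for the natural filtration.

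\section{A microscopic Cole-Hopf transformation}\label{S3}

Let $m^\pm_t(j)$ be the compensated numbers of crossings of $\{j,j+1\}$ to the right and to the left. Put $m=m^--m^+$ and $\hat m=m^--(1+\eps)^{-1}m^+$. Martingales attached to different bonds are orthogonal, and
\[
d\<\hat m(j)\>_t=\{\mf c_j(\eta_t)+O(\eps)\}\,dt,\qquad \mf c_j=\eta(j)[1-\eta(j+1)]+\eta(j+1)[1-\eta(j)].
\]
For a deterministic $\phi$ with $|\phi|\le C$, a predictable $g$ and $p\ge2$, Kunita's inequality \cite[Theorem 4.4.23]{a} and Minkowski's inequality give
\begin{equation}\label{kun}
\Big\|\int\<\phi_sg_s,d\hat m_s\>\Big\|_p\le C_p\Big(1+\int|\phi_s|_2^2\,ds\Big)^{1/2}\sup_{s,k}\|g_s(k)\|_p .
\end{equation}

Let $\mc H$ be the adjacency matrix of $\Lambda$, with the two additional entries
\[
\mc H(0,0)=z_0:=\frac{1+\eps(1-\alpha)}\kappa,\qquad \mc H(N-1,N-1)=z_1:=\frac{1+\eps\beta}\kappa ,
\]
and let $\Omega(j,k)=\kappa^{j-k}(\kappa\mc H-2-\eps)(j,k)$. Put $\xi_t=e^{\gamma h_t}$ and $\lambda_t=e^{\gamma\bar h_t}$. The drift of $\xi(j)$ is $\eps\xi(j)[\eta(j+1)-\eta(j)]$. Since $\eps\eta(j+1)\xi(j)=\xi(j+1)-\xi(j)$ and $\eps\eta(j)\xi(j)=(1+\eps)[\xi(j)-\xi(j-1)]$ inside $\Lambda$, we obtain, as in \cite{g,glm},
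\[
d\xi_t=\Omega\xi_t\,dt+\eps\,\xi_{t-}\,d\hat m_t,\qquad\partial_t\lambda_t=\Omega\lambda_t .
\]
Call $\ms h:\Lambda\to\bb R$ \emph{admissible} if $0\le\nabla\ms h\le1$. The flow of \eqref{hyd} is $S_t\ms h=\gamma^{-1}\log e^{t\Omega}e^{\gamma\ms h}$, and it preserves admissibility. The stochastic matrices $P_{s,t}$ with entries
\begin{equation}\label{ker}
p_{s,t}(j,k)=e^{(t-s)\Omega}(j,k)\,\lambda_s(k)/\lambda_t(j)
\end{equation}
form the evolution generated by $\mc A_t$. They describe a walk which runs backward in time. The ratio $u=\xi/\lambda$ satisfies
\begin{equation}\label{mild}
u_t=1+\eps\int_0^tP_{s,t}(u_{s-}\,d\hat m_s).
\end{equation}
Set $w_t=h_t-\bar h_t=\gamma^{-1}\log u_t$ and $\mc M_t=\int_0^tP_{s,t}\,d\hat m_s$. Define the \emph{overlap}
\[
V(\tau)=1+\sup\int_0^t\sum_kp_{s,t}(j,k)^2\,ds,
\]
where the supremum is over $t\le\tau$, $j\in\Lambda$ and admissible $\bar h_0$. By convexity, for a signed measure $\nu$ and $s_1\le s_2\le t$,
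\begin{equation}\label{sub}
\int_{s_1}^{s_2}|\nu P_{s,t}|_2^2\,ds\le|\nu P_{s_2,t}|_1^2\;V(s_2-s_1).
\end{equation}
In particular $V$ is subadditive.

\begin{proposition}\label{P1}
For each $p\ge2$ there are $c_p,C_p>0$ such that, if $\eps^2V(t)\le c_p$, then for every initial configuration and every $j$,
\[
\|u_t(j)-1\|_p\le C_p\,\eps\sqrt{V(t)}\le1,\qquad\|w_t(j)-\mc M_t(j)\|_p\le C_p\,\eps V(t).
\]
\end{proposition}

\begin{proposition}\label{P2}
For all admissible initial data,
\[
\begin{aligned}
p_{s,t}(j,k)&\le C\{(1+t-s)^{-1/2}+\eps+N^{-1}\},\\
|p_{s,t}(j,\cdot)-p_{s,t}(j-1,\cdot)|_1&\le C\{(1+t-s)^{-1/2}+\eps\}.
\end{aligned}
\]
Hence $V(\tau)\le C\{1+\sqrt\tau+(\eps+N^{-1})\tau\}$.
\end{proposition}

This gives $V(N^2)\le CN(1+E)$, and the resulting condition $\eps^2N(1+E)\to0$ accounts for the exponent $1/3$. Off the coexistence line we can do better.

\begin{proposition}\label{P3}
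Assume that $(\alpha,\beta)\notin\mc C$ or that $E_N$ is bounded. There is $\tau_N\in[N,CN^2]$ such that $V(\tau_N)\le CN$ and, for all admissible data and all $\nu$ of total mass zero,
\[
|\nu P_{s,t}|_1\le Ce^{-c(t-s)/\tau_N}|\nu|_1,\qquad
\osc(S_t\ms h-S_t\ms h')\le\frac{CN}{1+E}\,e^{-ct/\tau_N}\quad(t\ge\tau_N).
\]
\end{proposition}

The last estimate identifies the noise. Let $\Delta$ be the Neumann Laplacian on $\Lambda$ and $G_t=e^{t\Delta}$. The method of images and the spectral expansion give the standard bounds
\begin{equation}\label{heat}
|\nabla G_tf|_q\le\frac{C|f|_q}{\sqrt{1+t}}\quad(q=1,\infty),\qquad\sum_l[G_t(k,l)-G_t(k-1,l)]^2\le\frac C{(1+t)^{3/2}} .
\end{equation}
With $\ms s=\beta\mathbf 1_{N-1}-\alpha\mathbf 1_0$,
\begin{equation}\label{add}
dh_t=\{\Delta h_t+\ms s+O(\eps)\}\,dt+dm_t,\qquad\partial_t\bar h_t=\Delta\bar h_t+\ms s+O(\eps).
\end{equation}
Let $\ms T_t\ms h=G_t\ms h+\int_0^tG_s\ms s\,ds$. Then $\nabla\ms T_t\ms h(k)$ is the mean of $\nabla\ms h$ at time $t$ along a symmetric walk started at $k$ and absorbed at $0$ and $N$, where $\nabla\ms h$ is read as $\alpha$ and $\beta$. By Duhamel's formula,
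\begin{equation}\label{rT}
|r_s-\nabla\ms T_L\bar h_{s-L}|_\infty\le C\eps\sqrt L,\qquad L\le s .
\end{equation}

\begin{proposition}\label{P4}
For $1\le\ell\le L\le s$ and $\ell+3\le k\le N-\ell-3$,
\[
\big\|\bb E[\mf c_k(\eta_s)\,|\,\mc F_{s-\ell}]-2\sigma(\nabla\ms T_Lh_{s-L}(k))\big\|_2\le C\{\ell^{-1/4}+\eps\ell+\eps\sqrt L\}.
\]
\end{proposition}

\section{Proof of Theorem \ref{T1}}\label{S4}

Summation by parts gives $\sqrt NY^N_t(H)=\<\nu,w_t\>$ and $\sqrt N\mc Y^N_t(H)=\<\nu,Z_t\>$, where $\nu$ has mass zero and $|\nu|_1\le2\|H\|_{BV}$. We first linearize, uniformly in time.

\begin{lemma}\label{L1}
Under the hypotheses of Theorem \ref{T1}, if $\nu$ has mass zero and $|\nu|_1\le2$, then for all $t\ge0$
\[
\int_0^t|\nu P_{s,t}|_2^2\,ds\le CN,\qquad\|\<\nu,w_t-\mc M_t\>\|_2\le C\sqrt N\,\theta\log\theta^{-1}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{sub} on blocks of length $\tau_N$. By Proposition \ref{P3}, for integers $i\ge0$ with $i\tau_N\le t$,
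\begin{equation}\label{old}
\int_0^{t-i\tau_N}|\nu P_{s,t}|_2^2\,ds\le CNe^{-2ci}.
\end{equation}
The case $i=0$ is the first claim.

Choose an integer $n\le C\log\theta^{-1}$ with $e^{-cn}\le\theta^2$. Then $\eps^2V(2n\tau_N)\le Cn\theta^2\to0$ and $\eps V(2n\tau_N)\le Cn\theta\sqrt N$. For $t\le2n\tau_N$ the second claim is thus Proposition \ref{P1}.

For larger $t$, put $t_0=t-2n\tau_N$ and $t_1=t-n\tau_N$. Restart the deterministic flow from the random height $h_{t_0}$, and denote by $\bar h'$, $\lambda'$, $P'$ and $\mc M'_t=\int_{t_0}^tP'_{s,t}\,d\hat m_s$ the resulting objects. Proposition \ref{P1}, applied conditionally on $\mc F_{t_0}$, gives
\[
\|h_t(j)-\bar h'_t(j)-\mc M'_t(j)\|_2\le Cn\theta\sqrt N .
\]
By Proposition \ref{P3}, $\osc(\bar h'_s-\bar h_s)\le C\theta^2N/(1+E)=C\theta\sqrt N$ for $s\ge t_1$. This bounds $\<\nu,\bar h'_t-\bar h_t\>$.

It also shows that $\osc\log(\lambda'_s/\lambda_s)\le C\theta^2$. Since $\lambda'_t/\lambda_t=P_{s,t}(\lambda'_s/\lambda_s)$, formula \eqref{ker} yields $p'_{s,t}=(1+O(\theta^2))\,p_{s,t}$ for $s\in[t_1,t]$. This time interval therefore contributes at most $C\theta^2\sqrt{nN}$ to the $L^2$ norm of $\<\nu,\mc M'_t-\mc M_t\>$. Earlier times contribute at most $C\theta^2\sqrt N$, by \eqref{old} for $P$ and for $P'$.
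\end{proof}

\begin{lemma}\label{L2}
Let $v=v_N\ge N$ satisfy $(1+E)\sqrt v/N\to0$. Let $\phi_s$, $0\le s\le t_N$, be deterministic, with
\[
|\phi_s|_1\le C,\qquad\int|\phi_s|_2^2\,ds\le Cv,\qquad\int|\phi_s|_\infty^2\,ds=o(v).
\]
Assume that $\|w_s(j)-w_s(k)\|_2\le C\sqrt v$ for all $j,k$ and $s\le t_N$. Then
\[
\bb E\exp\Big\{\frac i{\sqrt v}\int\<\phi_s,d\hat m_s\>\Big\}-\exp\Big\{-\frac1v\int\sum_k\sigma(r_s(k))\phi_s(k)^2\,ds\Big\}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The martingale $v^{-1/2}\int\<\phi,d\hat m\>$ has a bounded bracket and jumps of size $O(v^{-1/2})$. Its exponential martingale shows that it suffices to prove
\begin{equation}\label{br}
\frac1v\int\sum_k\phi_s(k)^2\{\mf c_k(\eta_s)-2\sigma(r_s(k))\}\,ds\to0\quad\text{in }L^1.
\end{equation}
Fix $\ell\ge1$. The times $s\le\ell$ and the sites within distance $\ell+3$ of the boundary contribute $o(1)$, by the first and third hypotheses on $\phi$.

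Let $X_s=\sum\phi_s(k)^2\mf c_k(\eta_s)$, summed over the other sites. The variables $X_s-\bb E[X_s|\mc F_{s-\ell}]$ are orthogonal at time distance larger than $\ell$. Their integral thus has second moment at most $C\ell\int|\phi_s|_2^4\,ds\le C\ell v=o(v^2)$. We may therefore replace $\mf c_k(\eta_s)$ by its conditional expectation given $\mc F_{s-\ell}$.

Take $L=\min\{s,N\sqrt v/(1+E)\}$, so that $\eps\sqrt L\to0$. We have
\[
\nabla\ms T_Lh_{s-L}-\nabla\ms T_L\bar h_{s-L}=\nabla G_Lw_{s-L}.
\]
This is zero if $L=s$. Otherwise, by \eqref{heat} and because $\nabla G_L$ kills constants, its $L^2$ norm at each site is at most $C\sqrt{v/L}\to0$. Proposition \ref{P4} and \eqref{rT} now bound the $L^1$ norm in \eqref{br} by $C\ell^{-1/4}+o(1)$. Let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The bounds on the mean and the variance follow from Lemma \ref{L1}. Take any sequence of initial configurations, times $t_i$ and test functions, with associated measures $\nu_i$. Along a subsequence, the covariance matrix of the Gaussian vector converges. By Lemma \ref{L1} we may replace $w$ by $\mc M$. By the Cram\'er--Wold device it then suffices to apply Lemma \ref{L2} with $v=N$ and
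\[
\phi_s=\sum_ix_i\mathbf 1\{s\le t_i\}\,\nu_iP_{s,t_i},\qquad x_i\in\bb R .
\]
Only the third hypothesis on $\phi$ is not covered by Lemma \ref{L1}. For $t-s\le\tau_N$ we use Proposition \ref{P2}. For $t-s>\tau_N$ we use $|\nu P_{s,t}|_\infty\le|\nu P_{s+\tau_N,t}|_1\max p_{s,s+\tau_N}$ together with Proposition \ref{P3}. This gives
\begin{equation}\label{inf}
\int|\phi_s|_\infty^2\,ds\le C\{\log N+(1+E)^2\}=o(N),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $t\to\infty$ with $N$ fixed. The law of $\eta_t$ tends to the stationary state, and $r_t$ converges by the Perron--Frobenius theorem. The covariance of $\mc Y^N_t$ converges by \eqref{old}. The estimates of Theorem \ref{T1} are uniform in $t$, so they pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{Below the threshold}\label{S51}
Let $E=o(N^{1/3})$ and $v=N(1+E)$. By Proposition \ref{P2}, $V(TN^2)\le Cv$. Since $\eps\sqrt v\to0$, Proposition \ref{P1} gives $\|w_t(j)-\mc M_t(j)\|_2=o(\sqrt v)$ for $t\le TN^2$. Proposition \ref{P2} also gives \eqref{inf} on this time interval. Lemma \ref{L2} applies and proves the Gaussian approximation. This argument works for all $(\alpha,\beta)$ and for all bounded signed measures $\nu_i$, whatever their mass.

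\subsection{Two modes}
For the converse we may pass to a subsequence and assume $E^3/N\to\mf a\in(0,\infty]$. Let $h_0(j)=\lfloor\alpha j\rfloor$. On $\mc C$ we have $z_0=z_1=:z$, with $\log z=(\beta-\frac12)\eps+O(\eps^2)$. Put
\[
\delta=z^{1-N},\quad\chi=1-z^{-2}\sim(\beta-\alpha)\eps,\quad\mf m=\kappa z\chi^2\delta,\quad f_0(k)=z^{-k},\quad f_1(k)=z^{k+1-N}.
\]
Thus $e^{-CE}\le\delta\le e^{-cE}$ and $f_0f_1=\delta$. The symmetric matrix $\mc K=\kappa(\mc H-z-z^{-1})$ satisfies
\begin{equation}\label{Kf}
\mc Kf_0=(\mf m/\chi)\mathbf 1_{N-1},\qquad\mc Kf_1=(\mf m/\chi)\mathbf 1_0 .
\end{equation}
Multiplying $\kappa^{-k}\xi_t(k)$ by a deterministic exponential in $t$, we get a process $\zeta_t$ with
\[
d\zeta=\mc K\zeta\,dt+\eps\zeta_-\,d\hat m,\qquad\zeta_0=(1+o(1))f_0 .
\]
Let $\bar\zeta_t=e^{t\mc K}\zeta_0$, so that $\zeta/\bar\zeta=u$.

\begin{lemma}\label{L3}
If $E\ll\eps^2\tau\le TE^2$, then uniformly in $j$ and $k$
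\[
e^{\tau\mc K}(j,k)=(1+o(1))\,\chi\big\{f_0(j)f_0(k)+f_1(j)f_1(k)+\mf m\tau[f_0(j)f_1(k)+f_1(j)f_0(k)]\big\}.
\]
\end{lemma}

\begin{proof}
The vector $x^{-k}\pm x^{k+1-N}$ is an eigenvector of $\mc H$, with eigenvalue $x+x^{-1}$, when $x-z=\pm x^{1-N}(z-x^{-1})$. By the intermediate value theorem there are solutions $x_\pm=z\pm z\chi\delta(1+O(E\delta))$. The corresponding eigenvalues of $\mc K$ are $\pm\mf m(1+o(1))$. The eigenvectors are $(1+O(E\delta))f_0\pm(1+O(E\delta))f_1$, with squared norms $2\chi^{-1}(1+O(E\delta))$. Since $E\delta\ll\mf m\tau\ll1$, these two modes give the stated expression.

The matrix $\mc H$ is a rank two perturbation of a matrix of norm at most $2$. By interlacing, the other eigenvalues of $\mc K$ are at most $-c\eps^2$. They contribute at most $e^{-c\eps^2\tau}=o(\chi\delta^2)$, which is negligible.
\end{proof}

In particular, for fixed $t>0$,
\begin{equation}\label{zb}
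\bar\zeta_{tN^2}=(1+o(1))(f_0+\mf mN^2t\,f_1).
\end{equation}
The left side of \eqref{MY} therefore equals
\begin{equation}\label{D}
D_N=\log\frac{\zeta_{tN^2}(N-1)}{\mf mN^2t\,\zeta_{tN^2}(0)}+o(1).
\end{equation}
Let $\tau=\eps^{-3}/R_N$, where $R_N\to\infty$ so slowly that $R_N\ll N/E^2$ and, if $\mf a=\infty$, $R_N\le E^3/N$. Then $\eps^2\tau\gg E$, $\tau\ll N^2$ and $\eps^2V(\tau)\to0$.

\begin{lemma}\label{L4}
Fix $K$. The following holds at time $tN^2$, locally uniformly in $t>0$. In probability,
\[
\max_{k\le K/\eps}\Big|\frac{\zeta(k)}{\zeta(0)f_0(k)}-1\Big|\to0,\qquad\max_{k\ge N-K/\eps}\Big|\frac{\zeta(k)}{\zeta(N-1)f_1(k)}-1\Big|\to0,
\]
and $\zeta(N-1)/\zeta(0)\ge\mf m\tau/2$ with probability tending to one. Moreover, uniformly over $k$ at distance between $\ell+3$ and $K/\eps$ from the boundary,
\begin{equation}\label{cb}
\limsup_N\big\|\bb E[\mf c_k(\eta_{tN^2})\,|\,\mc F_{tN^2-\ell}]-2\sigma(\alpha)\big\|_1\le C\ell^{-1/4}.
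\end{equation}
\end{lemma}

\begin{proof}
Restart at time $tN^2-\tau$. By Proposition \ref{P1} and Lemma \ref{L3}, at each site
\[
\zeta_{tN^2}(k)=(1+o(1))\{Af_0(k)+Bf_1(k)\}
\]
in probability, with random $A,B$ such that $\mf m\tau\le B/A\le(\mf m\tau)^{-1}$. For $k\le K/\eps$ we have $f_1/f_0\le C_K\delta\ll\mf m\tau$, so the second term is negligible. The right end is symmetric. Since $\log\zeta$ is $\eps$-Lipschitz, finitely many sites control the maxima. This proves the first assertions.

They imply that, for every $K'$, the function $h(k)-h(0)-\alpha k$ is $o(1/\eps)$ on $[0,K'/\eps]$, in probability. Let $L=q\eps^{-2}$ with $q>0$ fixed, and $k\le K/\eps$. In the random walk formula for $\nabla\ms T_Lh(k)$, replace all values beyond $K'/\eps$ by $\alpha$. This costs at most $Cq/(K'-K)^2$. What remains is $\alpha+\nabla G_Lg(k)$ with $|g|_\infty=o(1/\eps)$, and it tends to $\alpha$ by \eqref{heat}. Letting $K'\to\infty$, we get $\nabla\ms T_Lh_{tN^2-L}(k)\to\alpha$. At the right end the limit is $\beta$, and $\sigma(\beta)=\sigma(\alpha)$. Proposition \ref{P4}, with $q\to0$, gives \eqref{cb}.
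\end{proof}

\subsection{At the threshold}
Let $\mf a<\infty$ and $\mf b=\mf mN^2\asymp E^2\delta$. Split $[0,TN^2]$ into boundedly many intervals on which $\eps^2V\le c_p$. Proposition \ref{P1} and the Markov property give $\|\zeta_s(k)\|_p\le C\bar\zeta_s(k)$. By \eqref{Kf}, $e^{s\mc K}f_0$ increases with $s$. Hence \eqref{zb} yields $\|\zeta_s(k)\|_p\le C\{f_0(k)+\mf bf_1(k)\}$ for all $s\le TN^2$.

At time $tN^2$ put $g_0=f_0\zeta$, $g_1=f_1\zeta/\mf b$ and $X^i_t=\chi\sum_kg_i(k)$. Then
\begin{equation}\label{gi}
\|g_i(k)\|_p\le C\{f_i(k)^2+E^{-2}\},
\end{equation}
and $(X^0_0,X^1_0)\to(1,0)$. By \eqref{Kf},
\[
\begin{gathered}
dX^0=\mf b\,\zeta(N-1)\,dt+dM^0,\qquad dX^1=\zeta(0)\,dt+dM^1,\\
d\<M^i,M^l\>=E^2\chi^2\sum_kg_i(k)g_l(k)\{\mf c_k+O(\eps)\}\,dt .
\end{gathered}
\]
The jumps of $X^i$ are at most $\eps X^i$, and the drift of $X^0$ is $O(\mf b^2)$ in $L^p$.

We have $E^2\chi\to\mf a(\beta-\alpha)$ and $\chi NE^{-2}\to0$. By \eqref{gi}, the cross bracket therefore vanishes. For the same reason, the sites at distance more than $K/\eps$ from the end where $f_i=1$ contribute at most $Ce^{-cK}+o(1)$ to $X^i$ and to $\<M^i\>$. We treat the other sites by Lemma \ref{L4}. As $\chi\sum f_i^2\to1$, for $t>0$
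\begin{equation}\label{ends}
X^0_t-\zeta_{tN^2}(0)\to0,\qquad X^1_t-\zeta_{tN^2}(N-1)/\mf b\to0\qquad\text{in }L^p,
\end{equation}
and in the bracket $g_i(k)$ may be replaced by $f_i(k)^2X^i_t$.

Next replace $X^i_t$ by $X^i_{t-\ell/N^2}$, at a cost which vanishes in $L^p$. The orthogonality argument of Lemma \ref{L2} lets us replace $\mf c_k$ by its conditional expectation, and \eqref{cb} then replaces it by $2\sigma(\alpha)$. Since $\chi\sum f_i^4\to1/2$, we conclude that
\[
\<M^i\>_t-\frac{\varsigma^2}2\int_0^t(X^i_s)^2ds\to0
\]
in probability, uniformly for $t\le T$.

Thus the jumps vanish, and the drifts and brackets are asymptotically those of the well-posed system
\[
dX^0=\tfrac\varsigma{\sqrt2}X^0d\ms B^0,\qquad dX^1=X^0dt+\tfrac\varsigma{\sqrt2}X^1d\ms B^1,\qquad(X^0_0,X^1_0)=(1,0),
\]
with independent Brownian motions. These are the conditions of the diffusion approximation theorem \cite[Theorem 7.4.1]{ek}, so $(X^0,X^1)$ converges in law to its solution. For that solution,
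\[
X^1_t/X^0_t=\int_0^te^{\varsigma(\ms B_t-\ms B_s)}ds,\qquad\ms B=(\ms B^1-\ms B^0)/\sqrt2 .
\]
Now \eqref{MY} follows from \eqref{D}, \eqref{ends} and time reversal.

By Jensen's inequality, the limit in \eqref{MY} dominates both
\[
\frac\varsigma t\int_0^t\ms B_s\,ds\qquad\text{and}\qquad\frac{2\varsigma}t\int_{t/2}^t\ms B_s\,ds-\log2 .
\]
These are Gaussian, with variances $\varsigma^2t/3$ and $2\varsigma^2t/3$. If a Gaussian variable dominates another one, comparing the two tails shows that their variances agree. So the limit is not Gaussian. As $\gamma\sqrt{NE}\to\sqrt{\mf a}$, the Gaussian approximation fails.

\subsection{Above the threshold}
Let $\mf a=\infty$. By \eqref{D} and Lemma \ref{L4}, $D_N\ge-C\log(E^3/N)$ with probability tending to one. Since $Y^N_{tN^2}(1)/\sqrt E$ is asymptotic to $D_N/\sqrt{E^3/N}$, its negative part vanishes in probability. It remains to show that the variance of the centred Gaussian variable $\mc Y^N_{tN^2}(1)/\sqrt E$ stays away from zero.

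Let $t/3\le s\le2t/3$ and $1\le k\le1/\eps$. By \eqref{ker}, Lemma \ref{L3} and \eqref{zb},
\[
p_{sN^2,tN^2}(0,k)-p_{sN^2,tN^2}(N-1,k)=\chi f_0(k)^2\{s/t+o(1)\}\ge c\eps .
\]
The last paragraph of the proof of Lemma \ref{L4}, applied to $\bar h$ and combined with \eqref{rT}, gives $r_{sN^2}(k)\to\alpha$. Hence the variance of $Z_{tN^2}(N-1)-Z_{tN^2}(0)$ is at least $cN^2\eps=cNE$. This completes the proof of Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

Here constants may depend on $E$ and $T$. For the first assertion it is enough to consider deterministic configurations with $\ms h^N_0\to\ms h_0$. By \eqref{add}, $|\bar h_{tN^2}-\bar h_0|\le CN\sqrt t$, so $\lambda$ is bounded above and below. By \eqref{ker} and Proposition \ref{P2}, $e^{tN^2\Omega}$ is bounded on $\ell^\infty$ and has entries at most $C/(N\sqrt t)$.

\begin{lemma}\label{L5}
Let $f$ be Lipschitz on $[0,1]$ and $f_N(j)=f(j/N)$. For $t\le T$,
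\[
|e^{tN^2\Omega}f_N(j)-e^{t\mc B}f(j/N)|\le CN^{-2/3}\{\|f\|_\infty+\|f'\|_\infty\}.
\]
\end{lemma}

\begin{proof}
Normalize the last factor to one, and let $K_t=e^{t\mc B}f$. In time $t$ both semigroups move $f$ by at most $C\sqrt t$. For the discrete one this follows from \eqref{ker} with $\lambda_0=1$, since the walk moves a mean distance $O(N\sqrt t)$. For the other it follows from the Feynman--Kac formula for the reflected diffusion. This settles the times $t\le t_0:=N^{-4/3}$.

The operator $\mc B$ is self-adjoint in $L^2(e^{-Ex}dx)$, with form domain $H^1$. Hence $\|K_t\|_{H^n}\le Ct^{-(n-1)/2}$. By interpolation, $\|K_t\|_{C^2}\le Ct^{-3/4}$ and $\|K_t\|_{C^3}\le Ct^{-5/4}$. Taylor's formula and the boundary conditions show that $N^2\Omega K_s-\mc BK_s$ is $O(N^{-1}s^{-5/4})$ at interior sites and $O(s^{-3/4})$ at the two end sites. By Duhamel's formula, the error at time $t>t_0$ is at most
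\[
C\sqrt{t_0}+\frac CN\int_{t_0}^t\{s^{-5/4}+s^{-3/4}(t-s)^{-1/2}\}\,ds\le CN^{-2/3}.\qedhere
\]
\end{proof}

Since $N\gamma=E+O(1/N)$, the lemma gives $W^N_t(j/N)=N^{-1/2}w_{tN^2}(j)+O(N^{-1/6})$, uniformly in $t$ and $j$.

\subsection{Tightness}
By Proposition \ref{P1}, $\|w_t(j)-\mc M_t(j)\|_p\le C_p$ for $t\le TN^2$. Let $\nu=\mathbf 1_j-\mathbf 1_k$. Splitting $[s,t]$ at its midpoint and using both bounds of Proposition \ref{P2}, we get
\[
|\nu P_{s,t}|_2^2\le C(1+t-s)^{-1/2}\min\{1,|j-k|^2/(1+t-s)\}.
\]
By \eqref{kun}, $\|\mc M_t(j)-\mc M_t(k)\|_p\le C_p|j-k|^{1/2}$. Next,
\[
\mc M_t=P_{s,t}\mc M_s+\int_s^tP_{s',t}\,d\hat m_{s'},
\]
and the walk moves a mean distance $O(\sqrt{t-s})$. Hence $\|\mc M_t(j)-\mc M_s(j)\|_p\le C_p(1+t-s)^{1/4}$.

Kolmogorov's criterion now applies to the interpolation of $N^{-1/2}w$ between integer times and sites. The jump rates are bounded, so the largest oscillation of $w$ over a unit time interval is $O(\log N)$ in probability. Thus $W^N$ is tight, with continuous limits.

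\subsection{The covariance}
By Section \ref{S51}, it suffices to show that the covariance of $N^{-1/2}Z$ converges. For $t>0$, the kernels $Ne^{tN^2\Omega}(j,k)$ are bounded and equicontinuous in $j/N$, by Proposition \ref{P2} applied on the two halves of the time interval. They are equicontinuous in $k/N$ by the symmetry of $\mc H$. By Lemma \ref{L5} they converge uniformly to the kernel of $e^{t\mc B}$. Hence $Np_{sN^2,tN^2}\to\ms p_{s,t}$ for $s<t$.

For $s>0$, use \eqref{rT} with $L=qN^2$ and $q$ small. It shows that $r_{sN^2}$ is within $C\sqrt q$ of a function of $k/N$ with Lipschitz constant $C/\sqrt q$. The primitive of $r_{sN^2}$ converges by Lemma \ref{L5}, so $r_{sN^2}\to\rho_s$ uniformly. The bound $Np_{sN^2,tN^2}\le C(t-s)^{-1/2}$ and dominated convergence give the stated covariance.

\subsection{The initial fluctuations}
Let $d=\ms h^N_0-\ms h_0$, so that $|d|\le1$. Then
\[
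\ms S_t\ms h^N_0-\ms S_t\ms h_0=E^{-1}\log\ms P_{0,t}e^{Ed}=\ms P_{0,t}d+O(\ms P_{0,t}d^2).
\]
Since $\ms P_{0,t}$ is bounded on $L^1$, we obtain
\[
\|U^N_t-\ms P_{0,t}U^N_0-W^N_t\|_{L^1}\le CN^{-1/2}\|U^N_0\|_{L^2}^2 .
\]
This proves the last assertion. \qed

\section{Proof of Proposition \ref{P4}}\label{S7}

Consider first the symmetric exclusion process $\tilde\eta$ on $\bb Z$, started from a fixed configuration, and let $\tilde r_t$ be its mean. The covariance of $\tilde\eta_t(x)$ and $\tilde\eta_t(x')$, $x<x'$, solves the heat equation for two exclusion particles with source $-\mathbf 1\{x'=x+1\}(\nabla\tilde r_t(x'))^2$. We have $|\nabla\tilde r_t|^2\le C/(1+t)$. The distance between the two particles is a reflected simple random walk, so they are adjacent at time $t$ with probability at most $C(1+t)^{-1/2}$. The covariance at time $\ell$ is therefore $O(\ell^{-1/2}\log(1+\ell))$, and
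\[
|\bb E\,\mf c_k(\tilde\eta_\ell)-2\sigma(\tilde r_\ell(k))|\le C\ell^{-1/4}.
\]

In the bulk, construct $\eta$ from stirring clocks of rate one and extra clocks of rate $\eps$ for jumps to the right. Trace back the stirring paths from $k$ and $k+1$ during a time $\ell$. They meet an extra clock with probability at most $4\eps\ell$. They reach the boundary with probability at most $C/\ell$, by Doob's inequality. Outside these events, $\eta$ agrees at the two sites with the symmetric process on $\bb Z$ started from $\eta_{s-\ell}$. Similarly, $\tilde r_\ell(k)=\nabla\ms T_\ell h_{s-\ell}(k)+O(1/\ell)$. Hence
\[
\big|\bb E[\mf c_k(\eta_s)|\mc F_{s-\ell}]-2\sigma(\nabla\ms T_\ell h_{s-\ell}(k))\big|\le C(\ell^{-1/4}+\eps\ell).
\]
Finally, by \eqref{add},
\[
\ms T_\ell h_{s-\ell}-\ms T_Lh_{s-L}=\int_{s-L}^{s-\ell}G_{s-s'}\{O(\eps)\,ds'+dm_{s'}\}.
\]
By \eqref{heat}, the gradient of the right side has $L^2$ norm at most $C(\eps\sqrt L+\ell^{-1/4})$ at each site. \qed

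\section{Exponential estimates}\label{S8}

We prove Proposition \ref{P1}. Write $V=V(t)$. The quantity $Q=\sup_{s\le t,k}\|u_s(k)\|_p$ is finite because the jump rates are bounded. By \eqref{mild} and \eqref{kun}, $Q\le1+C_p\eps\sqrt V\,Q$. If $\eps^2V$ is small, then $Q\le2$, and the first bound follows. A second use of \eqref{kun} gives
\begin{equation}\label{sec}
\|\eps^{-1}(u_t(j)-1)-\mc M_t(j)\|_p\le C_p\,\eps V .
\end{equation}

To take logarithms we need negative moments. The process
\[
\Gamma_s=e^{(t-s)\Omega}\xi_s(j)/\lambda_t(j),\qquad s\le t,
\]
is a positive martingale which goes from $1$ to $u_t(j)$. A jump multiplies it by at least $1/2$. By Doob's inequality, it reaches $[0,1/2]$ with probability at most $C\eps^2V$, whatever the initial configuration.

Let $T_n$ be the first time at which $\Gamma\le4^{-n}$. Then $\Gamma_{T_n}\ge4^{-n}/2$. After $T_n$, the ratio $\Gamma_s/\Gamma_{T_n}$ is the martingale of the same type for the process restarted from $\eta_{T_n}$. The strong Markov property therefore gives
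\[
\bb P[u_t(j)\le4^{-n}]\le(C\eps^2V)^n .
\]
Hence $\|u_t(j)^{-1}\|_{2p}\le C_p$ if $c_p$ is small. Since $|\log u-(u-1)|\le(u-1)^2/u$, H\"older's inequality gives $\|\gamma w_t(j)-(u_t(j)-1)\|_p\le C_p\eps^2V$. Together with \eqref{sec} and $\eps/\gamma=1+O(\eps)$, this proves the second bound. \qed

\section{The operators $\mc A_t$}\label{S9}

Let $\lambda_t$ be any positive solution of $\partial_t\lambda=\Omega\lambda$, not necessarily admissible, and let $y=\gamma(r-1/2)$. Then $y(0)=-\log z_0$ and $y(N)=\log z_1$ belong to $[-\gamma/2,\gamma/2]$. The rates are $a^+(k)=\kappa e^{y(k+1)}$ and $a^-(k)=\kappa e^{-y(k)}$, and
\begin{equation}\label{y}
\partial_ty(k)=\kappa\big\{e^{y(k+1)}-e^{y(k)}+e^{-y(k)}-e^{-y(k-1)}\big\},\qquad1\le k\le N-1 .
\end{equation}
The right side increases with $y(k\pm1)$, so the comparison principle holds. Comparison with the constants $\pm\gamma/2$ shows that admissibility is preserved. Note that $y(k)\mapsto-y(N-k)$ preserves \eqref{y} and exchanges $z_0$ and $z_1$.

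\begin{proof}[Proof of Proposition \ref{P2}]
We may take $s=0$. Let $f_t=P_{0,t}f$ and $q\in\{1,\infty\}$. We have $|(\mc A_t-\Delta)f|_q\le2\eps|\nabla f|_q$. By Duhamel's formula and \eqref{heat},
\[
|\nabla f_t|_q\le\frac{C|f|_q}{\sqrt{1+t}}+C\eps\int_0^t\frac{|\nabla f_s|_q}{\sqrt{1+t-s}}\,ds .
\]
For $t\le t_*:=c\eps^{-2}$ with $c$ small, this implies $|\nabla f_t|_q\le C(1+t)^{-1/2}|f|_q$. The case $q=\infty$ is the gradient bound.

For $q=1$ and $f=\mathbf 1_k$ we also get $|f_t|_1\le1+2\eps\int_0^t|\nabla f_s|_1ds\le C$. Hence $|f_t|_\infty\le|\nabla f_t|_1+|f_t|_1/N$ satisfies the pointwise bound. For $t>t_*$, write $P_{0,t}=P_{t_*,t}P_{0,t_*}$ for the pointwise bound and $P_{0,t}=P_{t-t_*,t}P_{0,t-t_*}$ for the gradient bound.
\end{proof}

It remains to prove Proposition \ref{P3}. For a stochastic matrix $P$, let $\Dob(P)=\frac12\max_{j,j'}|P(j,\cdot)-P(j',\cdot)|_1$. This coefficient is submultiplicative. It bounds the contraction of $P$ on measures of mass zero and on oscillations. It is at most the largest probability that two independent walks fail to meet.

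Differentiating $S_t$ along the segment from $\ms h$ to $\ms h'$ shows that $S_t\ms h'-S_t\ms h$ is an average of functions $P_{0,t}(\ms h'-\ms h)$, where each $P_{0,t}$ comes from admissible data. It is therefore enough to find $\tau_N\in[N,CN^2]$ such that, for all admissible data,
\begin{equation}\label{goal}
V(\tau_N)\le CN,\qquad\Dob(P_{0,\tau_N})\le1-c,\qquad\osc(S_{\tau_N}\ms h-S_{\tau_N}\ms h')\le\frac{CN}{1+E}.
\end{equation}

\subsection{Boundaries which do not attract}
Assume that, for a fixed $A\ge3$,
\begin{equation}\label{R}
z_0,z_1\le e^{A/N}.
\end{equation}
This holds if $E$ is bounded. It also holds if $\alpha\ge1/2\ge\beta$, because then $\log z_i\le\eps^2/8\le1/N$. We prove \eqref{goal} with $\tau_N=2N^2$.

\begin{lemma}\label{L6}
Under \eqref{R}, every positive solution satisfies
\[
-\frac{2(k+1)}t-\frac{2A}{N+1-k}\ \le\ y_t(k)\ \le\ \frac{2(N+1-k)}t+\frac{2A}{k+1}.
\]
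\end{lemma}

\begin{proof}
By symmetry it suffices to prove the lower bound. Write it as $-\phi=-\phi_1-\phi_2$. It holds at $k=0$, at $k=N$, and for small $t$. Since $\phi$ is positive and increasing in $k$, the right side of \eqref{y} at $-\phi$ is at least
\[
\kappa\{\phi(k-1)\nabla\phi(k)-\Delta\phi(k)\}.
\]
We have $\Delta\phi_1=0$ and $\phi_1(k-1)\nabla\phi_1(k)=4k/t^2\ge-\partial_t\phi$. With $n=N+1-k\ge2$,
\[
\phi_2(k-1)\nabla\phi_2(k)=\frac{4A^2}{n(n+1)^2}\ge\frac{4A}{n(n^2-1)}=\Delta\phi_2(k).
\]
The cross terms are nonnegative, so $-\phi$ is a subsolution.
\end{proof}

For $1\le k\le N-2$, let $b=a^+-a^-$, so that $\mc Af(k)=a^-(k)\Delta f(k)+b(k)\nabla f(k+1)$. For admissible data, $b(k)$ has the sign of $y(k)+y(k+1)$ and is at most twice as large in absolute value. Hence
\begin{equation}\label{b}
-C\Big(\frac{k+1}t+\frac1{N-k}\Big)\le b_t(k)\le C\Big(\frac{N-k}t+\frac1{k+1}\Big).
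\end{equation}

\begin{lemma}\label{L7}
Under \eqref{R} there is $M$ such that, for admissible data and $k\in\Lambda$,
\[
\omega_t(k):=y_t(k+1)-y_t(k)>-\Phi_t(k),\qquad\Phi_t(k)=M\Big\{\frac1t+\frac1{(k+1)^2}+\frac1{(N-k)^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Since $|\omega|\le\gamma$, the inequality holds for small $t$ and at $k=0,N-1$. For the other sites, \eqref{y} gives
\[
\partial_t\omega(k)=a^+(k)\{e^{\omega(k+1)}+e^{-\omega(k)}-2\}+a^-(k)\{e^{\omega(k-1)}+e^{-\omega(k)}-2\}.
\]
Suppose that $\omega(k)=-\Phi(k)$ at some site, for the first time. Use $e^{\omega(k\pm1)}\ge1-\Phi(k\pm1)$ and $e^{\Phi}\ge1+\Phi+\Phi^2/2$ to get
\[
\partial_t\omega(k)\ge\Phi(k)^2-\mc A\Phi(k).
\]
Both $|\partial_t\Phi|$ and $|\Delta\Phi|$ are at most $C\Phi^2/M$. The term $M(k+1)^{-2}$ decreases with $k$. By the lower bound in \eqref{b}, its contribution to $b\nabla\Phi$ is at most
\[
\frac{CM}{(k+1)^3}\Big(\frac{k+1}t+\frac1{N-k}\Big)\le\frac{C\Phi^2}M .
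\]
The term $M(N-k)^{-2}$ is handled in the same way, by the upper bound in \eqref{b}. Thus $\partial_t(\omega+\Phi)(k)\ge(1-C/M)\Phi(k)^2>0$ for large $M$. This is impossible at a first contact.
\end{proof}

\begin{lemma}\label{L8}
Under \eqref{R}, $V(2N^2)\le CN$.
\end{lemma}

\begin{proof}
The sum $\sum_kp_{s,t}(j,k)^2$ is the probability that two independent walks started at $j$ occupy the same site at time $s$. Fix an integer $1\le L\le N/20$ and consider times $s\ge L^2$. By \eqref{b} and Lemma \ref{L7}:
\begin{itemize}
\item $b\ge-C/L$ within distance $6L$ of the left end;
\item $b\le C/L$ within distance $6L$ of the right end;
\item $b(k+1)-b(k)\ge-C/L^2$ for $L\le k<N-1-L$.
\end{itemize}
Let $\psi$ be even, with $\psi(0)=0$ and $\psi(n+1)-\psi(n)=(1-n/L)_+$ for $n\ge0$. Let $g(0)=0$ and $g(n+1)-g(n)=\min\{1,(5-n/L)_+\}$. Put
\[
\vartheta(k)=g(k)+g(N-1-k),\qquad\Psi(x,x')=\psi(x'-x)+\vartheta(x)+\vartheta(x').
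\]
Then $0\le\Psi\le CL$. The first two bounds on $b$ give $\mc A\vartheta\ge-C/L$ everywhere; at the end sites $\mc A\vartheta$ is positive. We claim that the generator $\mc A^{(2)}$ of the pair satisfies
\begin{equation}\label{tan}
\mc A^{(2)}\Psi(x,x')\ge2\cdot\mathbf 1\{x=x'\}-C/L .
\end{equation}

Let $n=x'-x\ge0$. If $n=0$, the $\psi$ term contributes at least $2$. If $n>L$, it contributes nothing. Suppose then that $1\le n\le L$. When both points lie in $[L,N-1-L]$, the $\psi$ term contributes
\[
[b(x')-b(x)][\psi(n+1)-\psi(n)]+O(1/L)\ge-C/L .
\]
When $x<L$, both points lie in $[0,2L]$. There the increments of $\Psi$ in each variable belong to $[0,2]$, its second differences are at least $-1/L$, and $b\ge-C/L$. A walk at $0$ contributes a nonnegative term. So \eqref{tan} holds in this case. The case $x'>N-1-L$ is symmetric.

By \eqref{tan} and Dynkin's formula, the expected time spent together during $[s_1,s_2]\subset[L^2,\infty)$ is at most $C\{L+(s_2-s_1)/L\}$. Apply this to the windows $[4^i,4^{i+1}]$ with $L=\min\{2^i,\lfloor N/20\rfloor\}$, and sum over $i$.
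\end{proof}

We turn to the two other bounds in \eqref{goal}. Let $\lambda$ be any positive solution and $s\ge N^2$. By Lemma \ref{L6}, $a^+_s(k)\ge\kappa e^{-C/N}$ and $a^-_s(k)\le\kappa e^{C/N}$ for $k\le3N/4$. During $[N^2,2N^2]$ the walk thus dominates the reflected walk on $\{0,\dots,\lfloor3N/4\rfloor\}$ with these constant rates, started at $0$. By the invariance principle, it ends at or to the right of $N/2$ with probability at least $c$, whatever its starting point. By symmetry, it ends to the left of $N/2$ with probability at least $c$. Two independent walks therefore meet with probability at least $c^2$, and
\[
\Dob(P_{0,2N^2})\le1-c^2\qquad\text{for every positive }\lambda_0 .
\]

Let $Q=e^{2N^2\Omega}$, and consider a cross ratio
\[
R=\frac{Q(j,k)Q(j',k')}{Q(j,k')Q(j',k)}>1 .
\]
Let $\lambda_0$ tend to $x\mathbf 1_k+\mathbf 1_{k'}$, where $xQ(j,k)/Q(j,k')=\sqrt R$. Then $p(j,k)-p(j',k)$ tends to $(\sqrt R-1)/(\sqrt R+1)$. This number is at most $1-c^2$, so $R\le C$. Consequently $\osc\log(Qf/Qf')\le C$ for all positive $f,f'$, which means that $\osc(S_{2N^2}\ms h-S_{2N^2}\ms h')\le C/\gamma$. For admissible data this oscillation is also at most $2N$. This proves \eqref{goal} under \eqref{R}.

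\subsection{One dominant boundary}
In the remaining cases, $(\alpha,\beta)\notin\mc C$, $E$ exceeds a large constant and, up to symmetry,
\[
1/2-\alpha>\max\{0,\beta-1/2\}.
\]
With $z_*=\max\{1,z_1\}$, we then have $z_0+z_0^{-1}\ge z_*+z_*^{-1}+c\eps^2$. The test vector $z_0^{-k}$ shows that the top eigenvalue $\mu$ of $\mc H$ is at least $z_0+z_0^{-1}-C\eps^2e^{-cE}$. Hence $\mu\ge z_*+z_*^{-1}+c\eps^2$, with a smaller $c$.

Let $f(k)=\kappa^{-k}\lambda_0(k)$, and let $\mc H^0$ be the restriction of $\mc H$ to $\{1,\dots,N-1\}$. The walk started at $j\ge1$ at time $t$ avoids the site $0$ down to time $0$ with probability
\[
e^{\kappa t\mc H^0}f(j)\big/e^{\kappa t\mc H}f(j).
\]
By admissibility, the ratio of the maximum to the minimum is at most $e^{E/2}$ for $f$ and for $e^{\kappa t\mc H}f$. The same is true of $g(k)=z_*^k$.

Since $\mc H^0g\le(z_*+z_*^{-1})g$, the numerator is at most $e^{E}e^{\kappa t(z_*+1/z_*)}\min f$. Pairing with the positive top eigenvector of $\mc H$ shows that the denominator is at least $e^{-E/2}e^{\kappa t\mu}\min f$. Two independent walks have met by the time the upper one reaches $0$. Therefore
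\[
\Dob(P_{0,t})\le e^{2E-c\eps^2t}.
\]
Take $\tau_N=KN/\eps$ with $K$ a large constant. Then $\Dob(P_{0,\tau_N})\le e^{-E}$, and the oscillation in \eqref{goal} is at most $2Ne^{-E}$. Finally, $V(\tau_N)\le CN$ by Proposition \ref{P2}. This proves \eqref{goal} and completes the proof of Proposition \ref{P3}. \qed

\end{document}
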